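\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathcal C}
\newcommand{\Hs}{\mathrm H_s}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title[Sharp regularity for hypersurfaces of bounded NMC]{$C^{1,s}$ regularity and the sharp flatness threshold for hypersurfaces of bounded nonlocal mean curvature in Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a sufficiently flat hypersurface of a Riemannian manifold, whose nonlocal mean curvature of order $s$ is bounded in the viscosity sense, is a $C^{1,s}$ graph. We also determine how flat it has to be as $s\uparrow1$. The threshold is of order $\sqrt{1-s}$ under $C^2$ bounds on the metric, and of order $1-s$ under $C^1$ bounds. The exponent and both thresholds are optimal. This sharpens theorems of Caffarelli, Roquejoffre and Savin and of Moy.
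\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The regularity theory of nonlocal minimal surfaces starts with a theorem of Caffarelli, Roquejoffre and Savin \cite{CRS}: a minimizer of the $s$-perimeter in $\R^n$ whose boundary lies in a thin enough slab is a $C^{1,\alpha}$ graph, for any $\alpha<s$. Moy \cite{Moy} proved the same for sets of bounded nonlocal mean curvature (NMC) in a Riemannian manifold, with no minimality assumption. That generality is suited to the min-max surfaces of Caselli, Florit-Simon and Serra \cite{CFS}, from which one hopes to recover classical minimal surfaces by letting $s\uparrow1$ \cite{CDSV,Flo}.

In \cite{Moy} the exponent $\alpha=s$ is not reached, and the admissible thickness of the slab comes from a compactness argument, so that nothing is known about it as $s\uparrow1$. We settle both points.

\subsection{Nonlocal mean curvature in a Riemannian manifold}
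Let $(M,g)$ be a smooth connected Riemannian manifold of dimension $n\ge2$, with minimal heat kernel $H(t,p,q)$, and let $s\in(0,1)$. Following \cite{CFS,Moy}, set
\[K(p,q):=\int_0^\infty H(t,p,q)\frac{\mathrm dt}{t^{1+s/2}},\qquad \Hs[E](p):=\mathrm{p.v.}\int_M(\chi_E-\chi_{\CC E})(q)K(p,q)\dd V(q),\]
where $\CC E=M\setminus E$ and the principal value is taken with metric balls. In Euclidean space $K(x,y)=\alpha_{n,s}|x-y|^{-n-s}$, and $\alpha_{n,s}=2^s\pi^{-n/2}\Gamma(\frac{n+s}2)$ lies between two positive dimensional constants.

Sets are identified up to null sets. We write $\overline E$ for the support of $\chi_E\dd V$, and $\partial E:=\overline E\cap\overline{\CC E}$. A set $X$ has an \emph{exterior tangent ball} at $p\in\partial X$ if $\overline X\subset\{\phi\le0\}$ near $p$, for some smooth $\phi$ with $\phi(p)=0$ and $\mathrm d\phi(p)\ne0$. In that case $\Hs[X](p)$ exists in $[-\infty,+\infty)$; see Proposition \ref{prop:chart}.

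\begin{defi}
The set $E$ has NMC bounded by $C_0$ \emph{in the viscosity sense} in $\Omega$ if $\Hs[X](p)\ge-C_0$ whenever $X\in\{E,\CC E\}$ has an exterior tangent ball at $p\in\partial E\cap\Omega$.
\end{defi}

\begin{defi}
Let $\beta\in[0,1]$. The \emph{flatness assumption} $\mathrm{FA}_{1,\beta}(M,g,p,r,\varphi)$ holds if $\varphi$ is a smooth diffeomorphism from $B_r\subset\R^n$ onto a neighborhood of $p=\varphi(0)$, and $\varphi^*g=(g_{ij})$ satisfies, in $B_r$,
\[\tfrac12\le(g_{ij})\le2,\qquad r|\nabla g_{ij}|\le1,\qquad r^{1+\beta}|\nabla g_{ij}(x)-\nabla g_{ij}(y)|\le2|x-y|^\beta.\]
We then identify $\varphi(B_r)$ with $B_r$.
\end{defi}

For $\beta=0$ the third condition follows from the second, and we recover the assumption $\mathrm{FA}_1$ of \cite{Moy}. On a closed manifold, $\mathrm{FA}_{1,1}$ holds around every point at some fixed scale.

\subsection{Earlier results}
Our point of departure is the following statement.

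\begin{thm}[Moy {\cite[Theorems 1.10 and 1.12]{Moy}}]\label{thm:moy}
Given $0<\alpha<s<1$ and $C_0>0$, there are $\sigma,C_1>0$ depending on $n,s,\alpha,C_0$ with the following property. Assume $\mathrm{FA}_{1,0}(M,g,p,r,\varphi)$. Let $E$ have NMC bounded by $C_0r^{-s}$ in the viscosity sense in $B_r$, with $0\in\partial E$ and
\begin{equation}\label{eq:trap}
\{x\cdot\nu\le-\sigma r\}\subset E\subset\{x\cdot\nu\le\sigma r\}\quad\text{in }B_r
\end{equation}
for a unit vector $\nu$. Then, over the disk of radius $r/2$ in $\nu^\perp$, the boundary of $E$ in $B_r$ is the graph of a function $f$ with $[\nabla f]_{C^\alpha}\le C_1r^{-\alpha}$.
\end{thm}

For \emph{minimizers} in $\R^n$, Caffarelli and Valdinoci \cite{CV} showed that $\sigma$ can be taken independent of $s$ as $s\uparrow1$. The other $\eps$-regularity results known to us are for fixed $s$ and in $\R^n$. Dipierro, Savin, Valdinoci and Villa \cite{DSVV} treat almost minimizers, with exponents below $s$. Wang and Wang \cite{WW} prove that stationary sets are smooth near points with a tangent half-space. Kwa\'snicki and Thompson \cite{KT} obtain density estimates for viscosity solutions with $|\partial E|=0$. For boundaries already known to be Lipschitz graphs, see \cite{FV,Fall}.

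Without minimality, several sheets may stay close to each other. The fractional catenoid of D\'avila, del Pino and Wei \cite{DPW} is asymptotic to a cone of slope of order $\sqrt{1-s}$. The same order is the optimal separation between sheets of \emph{stable} surfaces found in \cite{CDSV}; see \cite{Flo} for manifolds.

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $s_0\in(0,1)$. There are $c_\star,C>0$ depending only on $n$ and $s_0$ such that the following holds for all $s\in[s_0,1)$, $\beta\in[0,1]$ and $C_0\ge0$. Assume $\mathrm{FA}_{1,\beta}(M,g,p,r,\varphi)$, and let $E\subset M$ be a measurable set such that
\begin{itemize}
\item $E$ has NMC bounded by $C_0r^{-s}$ in the viscosity sense in $B_r$;
\item $0\in\partial E$ and $\partial E\cap B_r\subset\{|x^n|\le\sigma r\}$, where
\begin{equation}\label{eq:threshold}
0<\sigma\le c_\star\min\Big\{(1-s)^{\frac1{1+\beta}},\ C_0^{-1/s}\Big\}.
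\end{equation}
\end{itemize}
Then $\partial E\cap B_r\cap\{|x'|<r/2\}$ is the graph of a function $f\in C^{1,s}(B'_{r/2})$ with $|\nabla f|\le1$ and
\begin{equation}\label{eq:modulus}
|\nabla f(x')-\nabla f(y')|\le C\big(1+(1-s)C_0\big)\Big(\frac{|x'-y'|}r\Big)^s\min\Big\{\frac1{1-s},\ \log\frac{2r}{|x'-y'|}\Big\}.
\end{equation}
\end{thm}

\begin{rem}
By \eqref{eq:modulus}, for every $\alpha\in(0,s]$,
\[[\nabla f]_{C^\alpha(B'_{r/2})}\le C\,\frac{1+(1-s)C_0}{1-\alpha}\,r^{-\alpha}.\]
Since $(1-s)\Hs$ is the quantity that converges to a multiple of the mean curvature, these estimates are stable in the classical limit, where \eqref{eq:modulus} becomes a log-Lipschitz bound.
\end{rem}

\begin{rem}
We assume only that $\partial E$ lies in a slab, which is weaker than \eqref{eq:trap}; compare \cite[Remark 1.1]{Moy}. The direction $x^n$ may be replaced by any other, because the proof uses the bounds on $\nabla g$ only up to dimensional factors.
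\end{rem}

The exponent $s$ and both terms in \eqref{eq:threshold} are optimal, even under the hypothesis \eqref{eq:trap}.

\begin{thm}\label{thm:sharp}
Let $s\in[s_0,1)$. There is $C=C(n,s_0)$ such that the following statements hold.
\begin{enumerate}
\item For any $C_0,\sigma>0$, there is a subgraph in $\R^n$ with NMC bounded by $C_0$ which satisfies \eqref{eq:trap} with $r=1$, and whose boundary is not $C^{1,\alpha}$ near $0$ for any $\alpha>s$.
\item For any $C_0>0$, there is a set in $\R^n$ with NMC bounded by $C_0$ which satisfies \eqref{eq:trap} with $r=1$ and $\sigma\le CC_0^{-1/s}$, and whose boundary consists of three parallel hyperplanes.
\item If $1-s\le1/C$ and $\beta\in[0,1]$, there are a metric on $\R^n$ satisfying $\mathrm{FA}_{1,\beta}$ around $0$ at some scale $r$, and a set with zero NMC which satisfies \eqref{eq:trap} with $\sigma\le C(1-s)^{1/(1+\beta)}$, whose boundary consists of three parallel hyperplanes.
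\end{enumerate}
\end{thm}

In Euclidean space, combining Theorem \ref{thm:main} with \cite{WW} lets us include critical points. We call $E$ \emph{stationary} in $\Omega$ if it has locally finite $s$-perimeter there and the first variation vanishes along all compactly supported vector fields.

\begin{cor}\label{cor:euclid}
Let $s\in[s_0,1)$ and $E\subset\R^n$.
\begin{enumerate}
\item If $E$ is stationary in $B_r$, $0\in\partial E$ and $\partial E\cap B_r\subset\{|x^n|\le c_\star\sqrt{1-s}\,r\}$, then the conclusion of Theorem \ref{thm:main} holds with $C_0=0$.
\item Suppose that $E$ is stationary in $\R^n$, or has zero NMC in the viscosity sense in $\R^n$. If $\emptyset\ne\partial E\subset\{|x^n|\le\frac12c_\star\sqrt{1-s}\,|x'|+R\}$ for some $R$, then $E$ is a half-space.
\end{enumerate}
\end{cor}

The catenoid of \cite{DPW} shows that the order $\sqrt{1-s}$ in (2) is optimal in $\R^3$. We do not know whether stationary sets are viscosity solutions on a general manifold, and we do not track the constants as $s_0\to0$.

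\subsection{Notations}
We write $x=(x',x^n)\in\R^{n-1}\times\R$. The balls $B_r(x)\subset\R^n$ and $B'_r(x')\subset\R^{n-1}$ are Euclidean, and are centered at $0$ when no center is given. For a positive matrix $A$ we set $|z|_A^2=Az\cdot z$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$ and $s_0$. Replacing $g$ by $r^{-2}g$ multiplies $\Hs$ by $r^s$, so we take $r=1$ in Sections \ref{sec:heat}--\ref{sec:reg}.

\subsection{Organization of the paper}
In Section \ref{sec:heat} we compare $K$ with the Euclidean kernel in suitable charts. This refines the freezing argument of \cite[\S2]{Moy}.

Section \ref{sec:lip} is the heart of the paper. We show directly, without improvement of flatness, that \eqref{eq:threshold} makes $\partial E$ a Lipschitz graph. The argument doubles the variables with a concave modulus, as in Ishii and Lions \cite{IL}. The closest precedent is due to Cameron \cite{Cam}, who used moduli of continuity to show that a subset of $\R^n$ at bounded distance from a Lipschitz subgraph becomes a Lipschitz subgraph under fractional mean curvature flow. Our problem is local and has no translation invariance. We replace translations by maps that match the metrics and the normals at the two contact points, in the spirit of the parallel transport used in \cite{AFS}.

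In Section \ref{sec:reg} we prove \eqref{eq:modulus} by a Littlewood--Paley argument. Theorem \ref{thm:moy} is used there once, qualitatively. Theorem \ref{thm:sharp} is proved in Section \ref{sec:examples}, and Corollary \ref{cor:euclid} in Section \ref{sec:stat}.

\section{Heat kernel estimates in quadratic charts}\label{sec:heat}

Assume $\mathrm{FA}_{1,\beta}$ at scale $1$, and let $y\in B_{7/8}$. We view the Christoffel symbols of $g$ at $y$ as a symmetric bilinear map $\Gamma_y:\R^n\times\R^n\to\R^n$. Thus $|\Gamma_y|\le C$ and $|\Gamma_y-\Gamma_{\tilde y}|\le C|y-\tilde y|^\beta$.

\begin{defi}
A \emph{chart at $y$ with defect $\mu$} is a map $\Phi(z)=y+Pz-\frac12B(z,z)$, where $P^Tg(y)P=\lambda^2\mathrm{Id}$ for some $\lambda\in[\frac12,2]$, and $B$ is a symmetric bilinear map with $|B-\Gamma_y(P\cdot,P\cdot)|\le\mu$.
\end{defi}

The \emph{linear chart} $z\mapsto y+g(y)^{-1/2}z$ has defect at most $C$. In this section we fix $\bar\mu$, consider defects $\mu\le\bar\mu$, and let the constants depend on $\bar\mu$. There is $\rho_0=\rho_0(n,\bar\mu)\in(0,1)$ such that every such chart is a uniformly bi-Lipschitz diffeomorphism from $B_{2\rho_0}$ into $B_{1/50}(y)$. Set
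\[\gamma_t(z):=(4\pi t)^{-n/2}e^{-\lambda^2|z|^2/4t},\qquad \nu_t:=H(t,y,\cdot)\dd V-\Phi_*\big(\chi_{B_{\rho_0}}\gamma_t\,\lambda^n\mathrm dz\big).\]

\begin{lem}\label{lem:heat}
The total variation of $\nu_t$ is at most $C\min\{1,\ \mu t^{1/2}+t^{(1+\beta)/2}\}$.
\end{lem}

\begin{proof}
Both measures in the definition of $\nu_t$ have mass at most $1$, so we may assume $t\le1$. The metric $h=\Phi^*g$ equals $\lambda^2\mathrm{Id}$ at $0$, and its Christoffel symbols there are $P^{-1}(\Gamma_y(P\cdot,P\cdot)-B)$. Hence $|\nabla h(0)|\le C\mu$, and
\begin{equation}\label{eq:h}
|\nabla h(z)|\le C(\mu+|z|^\beta),\qquad|h(z)-\lambda^2\mathrm{Id}|\le C|z|(\mu+|z|^\beta).
\end{equation}
Let $\zeta\in C_c^\infty(B_{2\rho_0})$ be a cutoff equal to $1$ on $B_{\rho_0}$, and regard $u_\tau=\zeta\gamma_\tau$ as a function on $M$. Since $\gamma_\tau$ solves the heat equation of the metric $\lambda^2\mathrm{Id}$, \eqref{eq:h} gives
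\[\|(\partial_\tau-\Delta_g)u_\tau\|_{L^1}\le C\big(\mu\tau^{-1/2}+\tau^{(\beta-1)/2}\big),\qquad0<\tau\le1.\]
Moreover $u_\tau\dd V\to\delta_y$ as $\tau\to0$. For $\phi\in C_c^\infty(M)$, differentiating $\int u_\tau\,e^{(t-\tau)\Delta}\phi\dd V$ in $\tau$ yields
\[\int u_t\phi\dd V-e^{t\Delta}\phi(y)=\int_0^t\!\!\int\big((\partial_\tau-\Delta_g)u_\tau\big)\,e^{(t-\tau)\Delta}\phi\dd V\dd\tau.\]
As $|e^{(t-\tau)\Delta}\phi|\le\|\phi\|_\infty$, we get $\|H(t,y,\cdot)-u_t\|_{L^1}\le C(\mu t^{1/2}+t^{(1+\beta)/2})$. By \eqref{eq:h}, replacing $\zeta\sqrt{\det h}$ by $\chi_{B_{\rho_0}}\lambda^n$ causes an error of the same size.
\end{proof}

For $F\subset B_{\rho_0}$, put
\[J[F]:=\mathrm{p.v.}\int_{B_{\rho_0}}(2\chi_F-1)|z|^{-n-s}\dd z.\]
If $F$ has an exterior tangent ball at $0$, with tangent half-space $\Pi$, then
\[J[F]=2\int_{B_{\rho_0}}(\chi_F-\chi_\Pi)|z|^{-n-s}\dd z\in[-\infty,+\infty),\]
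because the positive part of the integrand is integrable.

\begin{prop}\label{prop:chart}
If $X$ has an exterior tangent ball at $y$, then
\begin{equation}\label{eq:chart}
\Hs[X](y)=\alpha_{n,s}\lambda^{-s}J[\Phi^{-1}(X)]+\int_0^\infty\Big(\int_M(\chi_X-\chi_{\CC X})\dd\nu_t\Big)\frac{\mathrm dt}{t^{1+s/2}},
\end{equation}
and the last term is bounded in absolute value by $C\big(\frac\mu{1-s}+\frac1{1+\beta-s}\big)$.
\end{prop}

\begin{proof}
Integrate the definition of $\nu_t$ against $t^{-1-s/2}\mathrm dt$. By Lemma \ref{lem:heat}, the measures $K(y,\cdot)\dd V$ and $\alpha_{n,s}\lambda^{-s}\Phi_*(\chi_{B_{\rho_0}}|z|^{-n-s}\mathrm dz)$ differ by a finite measure, whose total variation obeys the stated bound. The two principal values are compatible. Indeed, the preimage under $\Phi$ of the metric ball of radius $\lambda\eps$ lies between two balls of radii $\eps+O(\eps^2)$, and the annulus between these contributes $O(\eps^{1-s})$.
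\end{proof}

\section{Flat hypersurfaces are Lipschitz graphs}\label{sec:lip}

\begin{prop}\label{prop:lip}
For each $\ell\in(0,\frac12]$ there is $c_\star=c_\star(n,s_0,\ell)\in(0,1)$ such that, under the assumptions of Theorem \ref{thm:main} with $r=1$, the set $\partial E\cap B_1\cap\{|x'|<\frac34\}$ is the graph of a $2\ell$-Lipschitz function $f$ on $B'_{3/4}$. In $B_{3/4}$, either $E$ or $\CC E$ is the subgraph of $f$.
\end{prop}

In this section the constants may also depend on $\ell$, and $\sigma\le c_\star$ is as small as we need.

\begin{proof}
The two caps $B_1\cap\{\pm x^n>\sigma\}$ are connected and do not meet $\partial E$. We can therefore choose $X,Y\in\{E,\CC E\}$, possibly equal, with
\[\overline X\cap B_1\subset\{x^n\le\sigma\},\qquad\overline Y\cap B_1\subset\{x^n\ge-\sigma\}.\]
We will prove that
\begin{equation}\label{eq:cone}
x^n-y^n\le\ell|x-y|\qquad\text{for all }x\in\overline X\cap B_{4/5},\ y\in\overline Y\cap B_{4/5}.
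\end{equation}
This implies the proposition. If $X=Y$, then \eqref{eq:cone} says that $\overline X\cap B_{4/5}$ meets each vertical line at most once. It is then a null set, contrary to $0\in\partial E$. So $Y=\CC X$, and each segment $\{x'\}\times[-2\sigma,2\sigma]$ with $|x'|<\frac34$ meets $\partial E$. By \eqref{eq:cone}, any two points of $\partial E\cap B_{4/5}$ satisfy $|x^n-y^n|\le2\ell|x'-y'|$, and the conclusion follows.

\medskip
\textit{Step 1. Doubling the variables.} Let $\kappa:=s_0/n\le\frac12$ and
\[\omega(t):=\frac\ell2\int_0^t\Big(1+\frac1{1+(\tau/\sigma)^\kappa}\Big)\dd\tau.\]
This function is concave and $\frac\ell2\le\omega'\le\ell$. For $0<t\le4\sigma/\ell$,
\begin{equation}\label{eq:subadd}
t\ge2\omega(t)-\omega(2t)\ge\tfrac t2\big(\omega'(t/2)-\omega'(t)\big)\ge c\,t\,(t/\sigma)^\kappa.
\end{equation}
Fix a smooth $\eta_0:\R^n\to[0,2]$ that vanishes on $B_{4/5}$ and equals $2$ outside $B_{5/6}$, and let $\eta=\sigma\eta_0$. Being nonnegative with $|D^2\eta|\le C\sigma$, this function satisfies $|\nabla\eta|^2\le C\sigma\eta$. Consider
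\[\Psi(x,y):=x^n-y^n-\omega(|x-y|)-\eta(x),\qquad x\in\overline X\cap\overline{B_{9/10}},\quad y\in\overline Y\cap\overline{B_{9/10}}.\]
Suppose that \eqref{eq:cone} fails. Then $\Psi$ attains a maximum $m>0$, at a pair which we call $(p,q)$. Write $v=p-q$ and $t=|v|$. From $\min\{2\sigma,t\}\ge v^n>\omega(t)+\eta(p)$ we get
\[0<t\le4\sigma/\ell,\qquad p\in B_{5/6},\qquad q\in B_{7/8},\qquad\eta(p)\le t.\]
With $\eps:=\sqrt{\sigma t}$, it follows that
\begin{equation}\label{eq:eps}
t+|\nabla\eta(p)|\le C\eps,\qquad\eps\le C\sigma(t/\sigma)^\kappa\le C\sigma.
\end{equation}
Let $N:=e_n-\omega'(t)v/t$, so that $\frac12\le|N|\le\frac32$. The functions $\Psi(\cdot,q)$ and $\Psi(p,\cdot)$ are smooth near $p$ and $q$ respectively, with nonzero gradients $N-\nabla\eta(p)$ and $-N$. Hence $p,q\in\partial E$, the set $X$ has an exterior tangent ball at $p$, and $Y$ has one at $q$. In particular
\begin{equation}\label{eq:visc}
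\Hs[X](p)\ge-C_0,\qquad\Hs[Y](q)\ge-C_0.
\end{equation}

\medskip
\textit{Step 2. Charts in which $X$ and $Y$ are disjoint.} Let $P:=g(p)^{-1/2}$. By \eqref{eq:eps}, the vectors $g(q)^{-1/2}N$ and $P(N-\nabla\eta(p))$ differ by at most $C\eps$, and their lengths are comparable to $1$. So there is a positive multiple $R$ of a rotation such that $|R-\mathrm{Id}|\le C\eps$ and $R^T$ maps the first vector to the second. The matrix $Q:=g(q)^{-1/2}R$ satisfies
\begin{equation}\label{eq:Q}
Q^Tg(q)Q=\lambda^2\mathrm{Id},\qquad|\lambda-1|+|P-Q|\le C\eps,\qquad Q^TN=P^T(N-\nabla\eta(p)).
\end{equation}
For a number $\mu>0$ to be chosen, define
\[\Phi_1(z):=p+Pz-\tfrac12\Gamma_p(Pz,Pz),\qquad\Phi_2(z):=q+Qz-\tfrac12\Gamma_q(Qz,Qz)-\mu|z|^2e_n.\]
These are charts at $p$ and $q$, with defects $0$ and $2\mu$. For $|z|\le1$, let $x=\Phi_1(z)$ and $y=\Phi_2(z)$. Then $x-y=v+h_1+h_2+\mu|z|^2e_n$, where
\[h_1=(P-Q)z,\qquad|h_2|\le C(t^\beta+\eps)|z|^2\le C\sigma^\beta|z|^2.\]
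We use that $\omega$ is concave, increasing and $\ell$-Lipschitz, together with the inequality $|v+h_1|\le t+\frac{v\cdot h_1}t+\frac{|h_1|^2}{2t}$. This gives
\[\omega(|x-y|)\le\omega(t)+\omega'(t)\frac{v\cdot h_1}t+\frac{|h_1|^2}{2t}+\ell\big(|h_2|+\mu|z|^2\big).\]
Also $\eta(x)\le\eta(p)+\nabla\eta(p)\cdot Pz+C\sigma|z|^2$, and $|h_1|^2/t\le C\eps^2|z|^2/t=C\sigma|z|^2$. Therefore
\[\Psi(x,y)-m\ge N\cdot(P-Q)z-\nabla\eta(p)\cdot Pz+\big((1-\ell)\mu-C\sigma^\beta\big)|z|^2,\]
with $C$ independent of $\mu$. The terms linear in $z$ cancel by \eqref{eq:Q}. We choose $\mu=C_*\sigma^\beta$ with $C_*$ large, so that $\Psi(x,y)>m$ for $z\ne0$.

Apply Section \ref{sec:heat} with $\bar\mu=2C_*$. Both charts map $B_{\rho_0}$ into $B_{9/10}$. By the maximality of $m$, the sets $\Phi_1^{-1}(X)$ and $\Phi_2^{-1}(Y)$ are disjoint in $B_{\rho_0}$, up to a null set. Let $Z$ be the complement of their union in $B_{\rho_0}$. Then
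\[J[\Phi_1^{-1}(X)]+J[\Phi_2^{-1}(Y)]=-2\int_Z|z|^{-n-s}\dd z,\]
and \eqref{eq:visc} and Proposition \ref{prop:chart} yield
\begin{equation}\label{eq:upper}
\int_Z|z|^{-n-s}\dd z\le C\Big(C_0+\frac{\sigma^\beta}{1-s}+\frac1{1+\beta-s}\Big).
\end{equation}

\medskip
\textit{Step 3. The set $Z$ is large.} We claim that
\begin{equation}\label{eq:lower}
\int_Z|z|^{-n-s}\dd z\ge c\,\sigma^{-s}.
\end{equation}
The map $\Theta:=\Phi_2\circ\Phi_1^{-1}$ is uniformly bi-Lipschitz in a ball $B_c(p)$, where
\begin{equation}\label{eq:theta}
|\Theta(x)-(x-v)|\le C\big(\eps|x-p|+|x-p|^2\big).
\end{equation}
Within this ball, $W:=\Phi_1(Z)$ is the set of $x$ such that $x\notin X$ and $\Theta(x)\notin Y$.

Suppose first that $X=Y$. Recall that $|p^n|\le\sigma$ and $v^n\le2\sigma$. If $x\in B_\sigma(p+7\sigma e_n)$, then $x$ and $\Theta(x)$ both lie in the upper cap, by \eqref{eq:theta}. So this ball is contained in $W$, and \eqref{eq:lower} follows.

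Suppose now that $Y=\CC X$. Let $\delta:=2\omega(t)-\omega(2t)$. By \eqref{eq:subadd} and \eqref{eq:eps} we have $\eps t\le C\sigma\delta$. For $|h|<\delta/4$,
\[\Psi(p+v+h,q)-m\ge\big(v^n-\omega(t)\big)+\delta-2|h|-C\eps t>0,\]
where $C\eps t$ bounds the variation of $\eta$ on $B_{2t}(p)$. Likewise $\Psi(p,q-v+h)>m$. Thus
\[B_{\delta/4}(p+v)\subset\CC X,\qquad B_{\delta/4}(q-v)\subset\CC Y=X.\]
By \eqref{eq:theta}, $|\Theta(x)-(x-v)|\le C\eps t\le\delta/24$ on $B_{2t}(p)$. Let $x\in U:=B_{\delta/8}(p+v)$. The points $x$, $\Theta x$, $\Theta^2x$, $\Theta^3x$ are then within $\delta/4$ of $p+v$, $p$, $q$, $q-v$ respectively, and the first three lie in $B_{2t}(p)$. For almost every such $x$, this sequence starts outside $X$ and ends in $X$. So there is $j\in\{0,1,2\}$ with $\Theta^jx\notin X$ and $\Theta^{j+1}x\in X$, which means that $\Theta^jx\in W$. Consequently $|W\cap B_{2t}(p)|\ge c|U|\ge c\delta^n$. By \eqref{eq:subadd},
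\[\int_Z|z|^{-n-s}\dd z\ge c\,\delta^nt^{-n-s}\ge c\,(t/\sigma)^{n\kappa-s}\sigma^{-s}\ge c\,\sigma^{-s},\]
because $n\kappa=s_0\le s$ and $t/\sigma\le4/\ell$. This proves \eqref{eq:lower}.

\medskip
\textit{Step 4. Conclusion.} Combining \eqref{eq:upper} and \eqref{eq:lower},
\[1\le C\Big(C_0\sigma^s+\frac{\sigma^{s+\beta}}{1-s}+\frac{\sigma^s}{1+\beta-s}\Big).\]
We have $(1-s)^{s-1}\le2$ and $\frac{s+\beta}{1+\beta}\ge s$. Hence \eqref{eq:threshold} gives
\[C_0\sigma^s\le c_\star^{s_0},\qquad\sigma^{s+\beta}\le2c_\star^{s_0}(1-s),\qquad\sigma^s\le2c_\star^{s_0}(1-s)^{\frac1{1+\beta}}\le2c_\star^{s_0}(1+\beta-s),\]
where the last step is the weighted arithmetic-geometric mean inequality. For $c_\star$ small this is a contradiction.
\end{proof}

\section{From Lipschitz to $C^{1,s}$}\label{sec:reg}

In this section $x,y,z$ are points of $\R^{n-1}$, and the constants do not depend on $\ell$. Let $f$ be given by Proposition \ref{prop:lip}, and extend it to a $2\ell$-Lipschitz function on $\R^{n-1}$. Let $A(x):=g(x,f(x))$ for $|x|\le\frac23$. Composing with the projection onto this disk, we extend $A$ to a $C$-Lipschitz matrix field on $\R^{n-1}$ with $\frac12\le A\le2$.

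\subsection{The equation of the graph}
For a symmetric matrix $\frac12\le A\le2$ and a $1$-Lipschitz function $u$, set
\begin{align*}
G_A(z,\tau)&:=(1-s)\int_0^\tau|(z,\tau')|_A^{-n-s}\dd\tau',\\
\mathcal H_Au(x)&:=\frac12\int\Big[G_A\big(z,u(x+z)-u(x)\big)-G_A\big(z,u(x)-u(x-z)\big)\Big]\dd z.
\end{align*}
The function $G_A$ is increasing in $\tau$, and $G_A(-z,-\tau)=-G_A(z,\tau)$. By the mean value theorem,
\begin{equation}\label{eq:second}
\mathcal H_Au(x)=(1-s)\int b_A(x,z)\,\frac{u(x+z)+u(x-z)-2u(x)}{|z|^{n+s}}\dd z,
\end{equation}
where $c\le b_A\le C$ and $|b_A-b_{A'}|\le C|A-A'|$.

Suppose that a smooth function touches $u$ at $x$ from one side, and let $F$ be the subgraph of $u$. Subtracting the tangent half-space and integrating first in the vertical variable, we find
\[\frac2{1-s}\mathcal H_Au(x)=\mathrm{p.v.}\int_{\R^n}(\chi_F-\chi_{\CC F})\big((x,u(x))+w\big)\,|w|_A^{-n-s}\dd w.\]
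For $u=f$, $A=A(x)$ and $x\in B'_{2/3}$, the integral on the right differs by at most $C$ from $(\det A)^{-1/2}J[\Phi^{-1}(F)]$, where $\Phi$ is the linear chart at $(x,f(x))$. Proposition \ref{prop:chart} therefore gives, with $\Lambda:=C(1+(1-s)C_0)\ge1$,
\begin{equation}\label{eq:graph}
\begin{aligned}
\mathcal H_{A(x)}f(x)&\ge-\Lambda&&\text{if $f$ is touched from above at }x\in B'_{2/3},\\
\mathcal H_{A(x)}f(x)&\le\Lambda&&\text{if $f$ is touched from below at }x\in B'_{2/3}.
\end{aligned}
\end{equation}

For a $C$-Lipschitz matrix field $A$ and $\phi\in W^{1,1}(\R^{n-1})$, define
\begin{align*}
\mathcal E_A(u,\phi)&:=\lim_{\eps\to0}\iint_{|z|>\eps}\phi(x)\,G_{A(x)}\big(z,u(x+z)-u(x)\big)\dd x\dd z\\
&=\frac12\iint\big[\phi(x)G_{A(x)}-\phi(x+z)G_{A(x+z)}\big]\big(z,u(x+z)-u(x)\big)\dd x\dd z.
\end{align*}
The second expression comes from the substitution $(x,z)\mapsto(x+z,-z)$. Its integrand is at most
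\begin{equation}\label{eq:dom}
C(1-s)\big(|\phi(x)-\phi(x+z)|+|\phi(x)|\min\{1,|z|\}\big)|z|^{1-n-s}
\end{equation}
in absolute value. Hence
\begin{equation}\label{eq:W11}
|\mathcal E_A(u,\phi)|\le C\|\phi\|_{W^{1,1}}.
\end{equation}

We pass to the weak formulation by sup-convolution, as Cozzi and Lombardini \cite{CL} do in the Euclidean case.

\begin{lem}\label{lem:weak}
For every Lipschitz $\phi$ supported in $B'_{5/8}$, we have $|\mathcal E_A(f,\phi)|\le\Lambda\|\phi\|_{L^1}$.
\end{lem}

\begin{proof}
For small $\tau>0$ let $f^\tau(x):=\max_y\{f(y)-|x-y|^2/2\tau\}$. This function is $1$-Lipschitz and tends to $f$ uniformly. Fix $x\in B'_{5/8}$ and a maximum point $x^*$. Then $|x-x^*|\le2\tau$, and a paraboloid touches $f$ from above at $x^*$. The second differences of $f$ at $x^*$ are thus at most $\min\{|z|^2/\tau,2|z|\}$, so the positive part of the integrand in \eqref{eq:second} contributes at most $C\tau^{-s}$. By \eqref{eq:graph}, the negative part contributes at most $C\tau^{-s}+\Lambda$. Since $|A(x)-A(x^*)|\le C\tau$, we infer that
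\[\mathcal H_{A(x)}f(x^*)\ge-\Lambda-C\tau(\tau^{-s}+\Lambda).\]
Let $\mathcal H^\eps$ denote the integral restricted to $|z|>\eps$. As $f^\tau(x+z)-f^\tau(x)\ge f(x^*+z)-f(x^*)$ for all $z$,
\[\mathcal H^\eps_{A(x)}f^\tau(x)\ge\mathcal H^\eps_{A(x)}f(x^*)\ge-\Lambda-C\tau(\tau^{-s}+\Lambda)-C\eps^{1-s}/\tau.\]
Multiply by $\phi(x)\ge0$ and integrate. Let $\eps\to0$, and then $\tau\to0$ using \eqref{eq:dom}. We obtain $\mathcal E_A(f,\phi)\ge-\Lambda\int\phi$. Inf-convolutions give $\mathcal E_A(f,\phi)\le\Lambda\int\phi$. A general $\phi$ is split into its positive and negative parts.
\end{proof}

We shall use the rescalings
\begin{equation}\label{eq:rescale}
f_\rho(x):=\rho^{-1}\big(f(x_0+\rho x)-f(x_0)\big),\qquad A_\rho(x):=A(x_0+\rho x).
\end{equation}
They satisfy $|\mathcal E_{A_\rho}(f_\rho,\phi)|\le\Lambda\rho^s\|\phi\|_{L^1}$ for $\phi$ supported in $\rho^{-1}(B'_{5/8}-x_0)$.

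\subsection{Qualitative regularity}
From now on $\alpha:=2s/3$. What matters is that $\alpha<s<2\alpha$.

\begin{lem}\label{lem:qual}
We have $f\in C^{1,\alpha}_{\mathrm{loc}}(B'_{5/8})$.
\end{lem}

\begin{proof}
Here $s$ is fixed. Let $x_0\in B'_{5/8}$. Along a sequence $\rho\to0$, the functions $f_\rho$ converge locally uniformly to a Lipschitz function $u$. By \eqref{eq:dom} and dominated convergence, $\mathcal E_{A(x_0)}(u,\phi)=0$ for all compactly supported Lipschitz $\phi$. The same is true for $u(\cdot+h)$, for any $h$. Subtracting, we see that the bounded Lipschitz function $w=u(\cdot+h)-u$ satisfies
\[\iint\big(w(x)-w(y)\big)\big(\phi(x)-\phi(y)\big)k(x,y)\dd x\dd y=0,\]
where the kernel
\[k(x,y)=\int_0^1\big|\big(y-x,\ u(y)-u(x)+\theta(w(y)-w(x))\big)\big|_{A(x_0)}^{-n-s}\dd\theta\]
is symmetric and comparable to $|x-y|^{-(n-1)-(1+s)}$.

The H\"older estimate for such equations \cite{Kas,Coz} provides $\gamma,C'>0$, depending only on the dimension, the order and the comparability constants, such that a bounded weak solution in $B'_{2R}$ satisfies
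\[|w(x)-w(y)|\le C'\|w\|_{L^\infty(\R^{n-1})}(|x-y|/R)^\gamma\qquad\text{in }B'_R.\]
Letting $R\to\infty$, we find that $w$ is constant. Since $h$ is arbitrary, $u$ is affine. Thus, at arbitrarily small scales around $(x_0,f(x_0))$, the inclusions \eqref{eq:trap} hold with an arbitrarily small flatness. By Theorem \ref{thm:moy}, $\partial E$ is a $C^{1,\alpha}$ hypersurface near this point. As $f$ is Lipschitz, it is $C^{1,\alpha}$ near $x_0$.
\end{proof}

\subsection{Uniform estimates}

\begin{prop}\label{prop:apriori}
Let $u:\R^{n-1}\to\R$ be $2\ell$-Lipschitz, and let $\frac12\le A\le2$ be a $1$-Lipschitz matrix field. Assume that $|\mathcal E_A(u,\phi)|\le\|\phi\|_{L^1}$ for all $\phi\in C_c^\infty(B'_1)$, and that $S:=[\nabla u]_{C^\alpha(B'_1)}<\infty$. Then, for $x,y\in B'_{1/2}$,
\begin{align}
|\nabla u(x)-\nabla u(y)|&\le C(1+\ell S)|x-y|^\alpha,\label{eq:ap1}\\
|\nabla u(x)-\nabla u(y)|&\le C(1+S)^2|x-y|^s\min\Big\{\frac1{1-s},\ \log\frac2{|x-y|}\Big\}.\label{eq:ap2}
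\end{align}
\end{prop}

\begin{proof}
For a function $\psi$ on $\R^{n-1}$, write $\psi_\rho=\rho^{1-n}\psi(\cdot/\rho)$. Let $\psi$ be a Schwartz function whose Fourier transform has compact support not containing $0$. We first show that, for $x_0\in B'_{1/2}$ and $0<\rho\le1$,
\begin{equation}\label{eq:LP}
\Big|\int u(x_0+x)\psi_\rho(x)\dd x\Big|\le C_\psi\min\big\{(1+\ell S)\rho^{1+\alpha},\ (1+S)^2\rho^{1+s}\big\}.
\end{equation}
In Steps 1 and 2, the constants may depend on $\psi$.

\medskip
\textit{Step 1. Linearization.} Translate $x_0$ to the origin, so that the hypotheses hold in $B'_{1/2}$. Let $\xi=\nabla u(0)$ and $w(x)=u(x)-u(0)-\xi\cdot x$. Almost everywhere in $\R^{n-1}$,
\[|\nabla w(x)|\le m(|x|),\qquad\text{where }m(t):=\min\{4\ell,\ (S+4)t^\alpha\}.\]
Set $k(z):=(1-s)|(z,\xi\cdot z)|_{A(0)}^{-n-s}$ and
\[L\phi(x):=\mathrm{p.v.}\int\big(\phi(x+z)-\phi(x)\big)k(z)\dd z.\]
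We have $k(z)=(1-s)|Dz|^{-n-s}$ for a symmetric matrix $c\le D\le C$. So $L$ is the Fourier multiplier with symbol $-a_s(\det D)^{-1}|D^{-1}\zeta|^{1+s}$, where
\[a_s=(1-s)\int(1-\cos z^1)|z|^{-n-s}\dd z\in[c,C].\]
Hence $L^{-1}\psi$ stays in a bounded subset of the Schwartz space, uniformly in $s$ and $D$. The function $\phi:=(L^{-1}\psi)_\rho$ satisfies $L\phi=\rho^{-1-s}\psi_\rho$.

Split $\phi$ with a cutoff supported in $B'_{1/2}$ and equal to $1$ on $B'_{1/4}$. We apply the hypothesis to the inner part and \eqref{eq:W11} to the outer part, whose $W^{1,1}$ norm is bounded because of the rapid decay of $L^{-1}\psi$. This gives $|\mathcal E_A(u,\phi)|\le C$.

For a matrix $A'$, define the remainder
\[R_{A'}(x,z):=G_{A'}\big(z,u(x+z)-u(x)\big)-G_{A'}(z,\xi\cdot z)-k(z)\big(w(x+z)-w(x)\big).\]
The term $G_{A(x)}(z,\xi\cdot z)$ is odd in $z$, so it does not contribute to $\mathcal E_A$. The linear term contributes $\int wL\phi$, which equals $\rho^{-1-s}\int u\psi_\rho$ because the moments of $\psi$ vanish. Thus
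\begin{equation}\label{eq:lin}
\rho^{-1-s}\Big|\int u\psi_\rho\Big|\le C+\frac12\Big|\iint\big[\phi(x)R_{A(x)}(x,z)-\phi(x+z)R_{A(x+z)}(x,z)\big]\dd x\dd z\Big|.
\end{equation}

\medskip
\textit{Step 2. The remainder.} Let $n_0(t):=m(t)^2+\min\{1,t\}$, so that $n_0(\lambda t)\le\lambda^2n_0(t)$ for $\lambda\ge1$. We have $|w(x+z)-w(x)|\le|z|\,m(|x|+|z|)$ and
\[R_{A'}(x,z)=\int_0^{w(x+z)-w(x)}\Big((1-s)|(z,\xi\cdot z+\tau)|_{A'}^{-n-s}-k(z)\Big)\dd\tau.\]
It follows that
\begin{align*}
|R_{A(x)}(x,z)|+|R_{A(x+z)}(x,z)|&\le C(1-s)\,n_0(|x|+|z|)\,|z|^{1-n-s},\\
|R_{A(x)}(x,z)-R_{A(x+z)}(x,z)|&\le C(1-s)|z|^{2-n-s}.
\end{align*}
For $|z|\le\rho$, the decay of $\phi$ gives
\[\int|\phi(x)-\phi(x+z)|\,n_0(|x|+|z|)\dd x\le C\,\frac{|z|}\rho\,n_0(\rho).\]
Since $(1-s)\int_{|z|\le\rho}|z|^{2-n-s}\dd z=C\rho^{1-s}$, this region contributes at most $C\rho^{-s}n_0(\rho)+C$ to \eqref{eq:lin}. For $|z|>\rho$, we use $R_{A'}(x+z,-z)=-R_{A'}(x,z)$ to rewrite the double integral as $2\iint_{|z|>\rho}\phi(x)R_{A(x)}(x,z)$. In this region $\int|\phi(x)|\,n_0(|x|+|z|)\dd x\le Cn_0(|z|)$. Altogether,
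\[\rho^{-1-s}\Big|\int u\psi_\rho\Big|\le C\Big(1+\rho^{-s}n_0(\rho)+(1-s)\int_\rho^\infty n_0(t)\frac{\mathrm dt}{t^{1+s}}\Big).\]
The term $\min\{1,t\}$ in $n_0$ contributes at most $C$. For the other term we have two estimates. The first is $m(t)^2\le4\ell(S+4)t^\alpha$, which bounds the right-hand side by $C(1+\ell S)\rho^{\alpha-s}$. The second is $m(t)^2\le\min\{4,(S+4)^2t^{2\alpha}\}$, which bounds it by $C(1+S)^2$. Here we used $s-\alpha=2\alpha-s\ge s_0/3$. This proves \eqref{eq:LP}.

\medskip
\textit{Step 3. Summation.} Fix an even Schwartz function $\vartheta$ whose Fourier transform is compactly supported and equals $1$ near $0$. Let $\psi=\vartheta-\vartheta_2$ and $u_j=u*\psi_{2^{-j}}$. Then $u=u*\vartheta+\sum_{j\ge1}u_j$ uniformly, and $|D^2(u*\vartheta)|\le C$. Applying \eqref{eq:LP} to the first and second derivatives of $\psi$, we obtain, for $x,y\in B'_{1/2}$ and $h=|x-y|$,
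\[|\nabla u_j(x)-\nabla u_j(y)|\le C\min\big\{(1+\ell S)2^{-j\alpha},\ (1+S)^22^{-js}\big\}\min\{1,2^jh\}.\]
Since $\frac23s_0\le\alpha\le\frac23$, we have $\sum_j2^{-j\alpha}\min\{1,2^jh\}\le Ch^\alpha$, which gives \eqref{eq:ap1}. Finally,
\[\sum_j2^{-js}\min\{1,2^jh\}\le Ch^s+h\sum_{2^j\le1/h}2^{j(1-s)}\le Ch^s\min\Big\{\frac1{1-s},\ \log\frac2h\Big\},\]
which gives \eqref{eq:ap2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $x_0\in B'_{1/2}$, and let $\rho=c\Lambda^{-1/s}$ with $c$ small. The rescaled function $u=f_\rho$ of \eqref{eq:rescale} then satisfies $|\mathcal E_{A_\rho}(u,\phi)|\le\|\phi\|_{L^1}$ for $\phi$ supported in $B'_3$, and $A_\rho$ is $1$-Lipschitz. By Lemma \ref{lem:qual}, the quantity
\[\Sigma:=\sup\big\{\varrho^\alpha[\nabla u]_{C^\alpha(B'_\varrho(x))}:\ B'_{2\varrho}(x)\subset B'_2\big\}\]
is finite.

Take a ball $B'_\varrho(x)$ as in this supremum, and two points $y,\tilde y$ in it. If $|y-\tilde y|<\varrho/4$, we apply \eqref{eq:ap1} after rescaling the ball $B'_{\varrho/2}(y)$, which also appears in the supremum. If $|y-\tilde y|\ge\varrho/4$, we use $|\nabla u|\le1$. In both cases
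\[\varrho^\alpha|\nabla u(y)-\nabla u(\tilde y)|\le C(1+\ell\Sigma)|y-\tilde y|^\alpha.\]
So $\Sigma\le C(1+\ell\Sigma)$, with $C$ independent of $\ell$. We now fix $\ell=\ell(n,s_0)$ such that $C\ell\le\frac12$. This fixes $c_\star$ through Proposition \ref{prop:lip}, and gives $\Sigma\le2C$.

Thus \eqref{eq:ap2} applies to $u$ with $S\le2C$. Scaling back and using $\rho^{-s}\le C\Lambda$, we obtain \eqref{eq:modulus} for pairs of points at distance less than $\rho/2$. For the remaining pairs, \eqref{eq:modulus} follows from $|\nabla f|\le1$. \qed

\section{Optimality}\label{sec:examples}

We prove the three parts of Theorem \ref{thm:sharp} in turn.

\begin{proof}[Proof of (1)]
Let $F(t)=t|t|^s\zeta(t)$, where $\zeta\in C_c^\infty(\R)$ is even and equals $1$ near $0$. The function $F$ is odd, with $|F'(t)|\le C|t|^s$ and $|F''(t)|\le C|t|^{s-1}$. For $t\ne0$,
\[|F(t+h)+F(t-h)-2F(t)|\le C\min\{|t|^{s-1}h^2,\ |t||h|^s\}.\]
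Indeed, for $|h|\le|t|/2$ we use the bound on $F''$. For $|h|>|t|/2$ we write $F(t+h)+F(t-h)=F(h+t)-F(h-t)$ and use the bound on $F'$. At $t=0$ the second difference vanishes.

Let $f(x')=\eps F(x^1)$ with $\eps$ small. By \eqref{eq:second}, the subgraph of $f$ has $|\Hs|\le C\eps/(1-s)$ at every point with a tangent ball. It satisfies \eqref{eq:trap} with flatness $C\eps$. Finally, $\partial_1f=\eps(1+s)|x^1|^s$ near $0$.
\end{proof}

For $d>0$, let
\[E_d:=\{x^n<-d\}\cup\{0<x^n<d\}.\]
Consider any metric that is invariant under horizontal translations and under $x^n\mapsto-x^n$. This reflection exchanges $E_d$ and its complement. So $\Hs[E_d]$ vanishes on $\{x^n=0\}$, and takes opposite constant values $\pm\mathcal F(d)$ on $\{x^n=\pm d\}$.

\begin{proof}[Proof of (2)]
For the Euclidean metric,
\[\mathcal F(d)=-2\alpha_{n,s}\int_{\{-2d<z^n<-d\}}|z|^{-n-s}\dd z,\]
so $|\mathcal F(d)|\le Cd^{-s}$. It suffices to take $d=(C/C_0)^{1/s}$.
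\end{proof}

\begin{proof}[Proof of (3)]
Fix an even $h_0\in C_c^\infty(\R)$ with $h_0'(1)=-1$, and let
\[g=e^{2\eps h_0(x^n)}|\mathrm dx'|^2+(\mathrm dx^n)^2.\]
For $\eps\le c$, this metric satisfies $\mathrm{FA}_{1,1}$ at scale $1$ around every point. We look for a zero of $\mathcal F$ in $(0,1)$.

Apply \eqref{eq:chart} in the linear chart at $(0,d)$. The term
\[J=-2\int_{B_{\rho_0}\cap\{-2d<z^n<-d\}}|z|^{-n-s}\dd z\]
is continuous in $d$, and tends to $-\infty$ as $d\to0$. In the last term of \eqref{eq:chart}, the inner integral is continuous in $d$ for each $t$, and is bounded by $C\min\{1,\sqrt t\}$. By dominated convergence, $\mathcal F$ is continuous on $(0,1]$, and $\mathcal F(d)\to-\infty$ as $d\to0$.

At $y=(0,1)$ we use instead the chart with $P=g(y)^{-1/2}$ and defect $0$. The vertical component of $\Gamma_y(Pz,Pz)$ is $\eps|z'|^2$, so $\Phi^n(z)=1+z^n-\frac\eps2|z'|^2$. Hence $\Phi^{-1}(E_1)=\{z^n<\frac\eps2|z'|^2\}$ in $B_{\rho_0}$. Proposition \ref{prop:chart} with $\beta=1$ gives
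\[\mathcal F(1)\ge\frac{c\,\eps}{1-s}-C.\]
Choose $\eps=C'(1-s)$ with $C'$ large, which is allowed when $1-s$ is small. Then $\mathcal F(1)>0$, so $\mathcal F(d)=0$ for some $d\in(0,1)$. The set $E_d$ has zero NMC.

Since $|\nabla g_{ij}|+|D^2g_{ij}|\le C\eps$, for every $\beta\in[0,1]$ the assumption $\mathrm{FA}_{1,\beta}$ holds around $0$ at the scale $r=(C\eps)^{-1/(1+\beta)}\ge2$. At this scale $E_d$ satisfies \eqref{eq:trap} with $\sigma=1/r\le C(1-s)^{1/(1+\beta)}$.
\end{proof}

\section{Stationary sets in $\R^n$}\label{sec:stat}

We use two facts about a set $E$ that is stationary in $\Omega\subset\R^n$ and a point $p\in\partial E\cap\Omega$.
\begin{itemize}
\item Along a sequence $r\to0$, the sets $(E-p)/r$ converge in $L^1_{\mathrm{loc}}$ to a stationary cone which is nontrivial, meaning that both phases have positive measure \cite{MSW}; see also \cite[Proposition 2.4]{WW}.
\item If such a tangent cone is a half-space, then $\partial E$ is smooth near $p$ \cite[Theorem 1.3]{WW}. The first variation formula then gives $\Hs[E](p)=0$.
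\end{itemize}
The next lemma follows from these by a standard dimension reduction.

\begin{lem}\label{lem:stat}
A set that is stationary in $\Omega\subset\R^n$ has zero NMC in the viscosity sense in $\Omega$.
\end{lem}

\begin{proof}
At a point where $E$ or $\CC E$ has an exterior tangent ball, the tangent cones of that set lie in a half-space. So it suffices to show that a nontrivial stationary cone $X$ contained in a half-space is a half-space. Let $V$ be the largest linear subspace under whose translations $X$ is invariant. We argue by downward induction on $\dim V$, the case $\dim V=n-1$ being clear.

Let $\dim V\le n-2$. The unit vectors $\nu$ with $X\subset\{x\cdot\nu\le0\}$ form a nonempty, closed, proper subset of the unit sphere of $V^\perp$. This sphere is connected, so we can take $\nu$ in the relative boundary of that subset. There is then a unit vector $x_0\in\overline X\cap V^\perp$ with $x_0\cdot\nu=0$, and necessarily $x_0\in\partial X$. A tangent cone to $X$ at $x_0$ lies in $\{x\cdot\nu\le0\}$ and is invariant under $V+\R x_0$. By induction it is a half-space, so $\Hs[X](x_0)=0$. Since $X\subset\{x\cdot\nu\le0\}$, this forces $X=\{x\cdot\nu\le0\}$.
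\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:euclid}]
The Euclidean metric satisfies $\mathrm{FA}_{1,1}$ at every scale, so (1) follows from Lemma \ref{lem:stat} and Theorem \ref{thm:main}. For (2), translate so that $0\in\partial E$, which only changes $R$. For all large $r$, Theorem \ref{thm:main} applies in $B_r$ with $\sigma=c_\star\sqrt{1-s}$ and $C_0=0$. Letting $r\to\infty$ in \eqref{eq:modulus} shows that $\nabla f$ is constant.
\end{proof}

\begin{thebibliography}{DSVV26}

\bibitem[AFS08]{AFS} D. Azagra, J. Ferrera and B. Sanz, \emph{Viscosity solutions to second order partial differential equations on Riemannian manifolds}, J. Differential Equations \textbf{245} (2008).

\bibitem[CRS10]{CRS} L. Caffarelli, J.-M. Roquejoffre and O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. \textbf{63} (2010), 1111--1144.

\bibitem[CV13]{CV} L. Caffarelli and E. Valdinoci, \emph{Regularity properties of nonlocal minimal surfaces via limiting arguments}, Adv. Math. \textbf{248} (2013), 843--871.

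\bibitem[Cam19]{Cam} S. Cameron, \emph{Eventual regularization of fractional mean curvature flow}, arXiv:1905.09184.

\bibitem[CFS23]{CFS} M. Caselli, E. Florit-Simon and J. Serra, \emph{Yau's conjecture for nonlocal minimal surfaces}, arXiv:2306.07100.

\bibitem[CDSV23]{CDSV} H. Chan, S. Dipierro, J. Serra and E. Valdinoci, \emph{Nonlocal approximation of minimal surfaces: optimal estimates from stability}, arXiv:2308.06328.

\bibitem[Coz17]{Coz} M. Cozzi, \emph{Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes}, J. Funct. Anal. \textbf{272} (2017).

\bibitem[CL20]{CL} M. Cozzi and L. Lombardini, \emph{On nonlocal minimal graphs}, arXiv:2010.16206.

\bibitem[DPW18]{DPW} J. D\'avila, M. del Pino and J. Wei, \emph{Nonlocal $s$-minimal surfaces and Lawson cones}, J. Differential Geom. \textbf{109} (2018).

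\bibitem[DSVV26]{DSVV} S. Dipierro, O. Savin, E. Valdinoci and R. Villa, \emph{Regularity theory for non-local almost minimal surfaces via Euler--Lagrange inequalities at small scales}, arXiv:2610.38940.

\bibitem[Fal18]{Fall} M. M. Fall, \emph{Regularity results for nonlocal equations and applications}, arXiv:1806.09139.

\bibitem[FV17]{FV} A. Figalli and E. Valdinoci, \emph{Regularity and Bernstein-type results for nonlocal minimal surfaces}, J. Reine Angew. Math. \textbf{729} (2017).

\bibitem[Flo24]{Flo} E. Florit-Simon, \emph{Weyl law and convergence in the classical limit for min-max nonlocal minimal surfaces}, arXiv:2406.12162.

\bibitem[IL90]{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations \textbf{83} (1990).

\bibitem[Kas09]{Kas} M. Kassmann, \emph{A priori estimates for integro-differential operators with measurable kernels}, Calc. Var. Partial Differential Equations \textbf{34} (2009).

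\bibitem[KT26]{KT} M. Kwa\'snicki and J. Thompson, \emph{Volumetric density estimates for nonlocal minimal surfaces}, arXiv:2605.02176.

\bibitem[MSW19]{MSW} V. Millot, Y. Sire and K. Wang, \emph{Asymptotics for the fractional Allen--Cahn equation and stationary nonlocal minimal surfaces}, Arch. Ration. Mech. Anal. \textbf{231} (2019).

\bibitem[Moy23]{Moy} J. Moy, \emph{$C^{1,\alpha}$ regularity of hypersurfaces of bounded nonlocal mean curvature in Riemannian manifolds}, arXiv:2303.02496.

\bibitem[WW26]{WW} K. Wang and Y. Wang, \emph{Improvement of flatness for stationary nonlocal minimal surfaces}, arXiv:2612.16649.

\end{thebibliography}

\end{document}
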